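\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[A sharp Simons inequality in $\mathbb S^6(1)$]
{A sharp Simons inequality and pinching theorems for Lagrangian submanifolds of the nearly K\"ahler $\mathbb S^6(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Lagrangian submanifold of the homogeneous nearly K\"ahler $\mathbb S^6(1)$ satisfies $\int\|h\|^2(\|h\|^2-\frac{25}8)\ge0$, with equality only for the totally geodesic sphere and the Berger sphere of Dillen, Verstraelen and Vrancken. This implies both the integral inequality of Hu--Yin--Yin and the scalar curvature pinching theorem of Hu--Sun--Yin. We also weaken the Ricci pinching condition $\Ric\ge\frac18$ of Hu--Sun--Yin to one that admits exactly one more example, the Hopf lift of the complex conic. This example turns out to realize the first gap for $\max_{|u|=1}|h(u,u)|$.
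\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Cayley multiplication gives the unit sphere $\mathbb S^6(1)$ a homogeneous nearly K\"ahler structure $J$. An immersed submanifold $M^3$ is Lagrangian when $J$ carries its tangent bundle onto its normal bundle. By a theorem of Ejiri \cite{E}, $M^3$ is then minimal, so its scalar curvature and its second fundamental form are related by $\tau=6-\|h\|^2$. Throughout, compact submanifolds are connected and have no boundary, and
$$
\Theta(p)=\max\{g(h(u,u),Ju):u\in T_pM^3,\ |u|=1\}.
$$

Four homogeneous examples, recalled in Section \ref{sect:3}, will occur. They are the totally geodesic sphere, the Berger sphere $\mathcal B$ of Dillen--Verstraelen--Vrancken, the Hopf lift $\mathcal V$ of the conic in $\mathbb CP^2$, and the example of constant curvature $\frac1{16}$. Their values of $\|h\|^2$ are $0$, $\frac{25}8$, $4$ and $\frac{45}8$.

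Compact Lagrangian submanifolds with sectional curvature at least $\frac1{16}$ were classified in \cite{DVV}. Total geodesy follows from $\Ric\ge\frac34$ by \cite{ADV}, and from $\|h\|^2<\frac52$ by \cite{Hou}. An integral inequality that detects $\mathcal B$ was found by Hu, Yin and Yin.

\begin{theorem}[\cite{HYY}]\label{thm:HYY}
A compact Lagrangian submanifold of $\mathbb S^6(1)$ satisfies
$$
\int_{M^3}\|h\|^2\big(\|h\|^2-\tfrac54-\tfrac32\Theta^2\big)dM\ge0,
$$
and equality characterizes the totally geodesic sphere and $\mathcal B$.
\end{theorem}

Luo, Sun and Yin \cite[Appendix A]{LSY1} replaced $\frac54+\frac32\Theta^2$ by $\frac{75}{56}+\frac{10}7\Theta^2$. Under pointwise hypotheses, the strongest results known to us are due to Hu, Sun and Yin.

\begin{theorem}[\cite{HSY}]\label{thm:HSY}
Let $M^3$ be a compact Lagrangian submanifold of $\mathbb S^6(1)$.
\begin{enumerate}
\item If $\|h\|^2\le\frac{25}8$, then $M^3$ is totally geodesic or congruent to $\mathcal B$.
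\item If $\Ric\ge\frac18$, then $M^3$ is totally geodesic, is congruent to $\mathcal B$, or has constant curvature $\frac1{16}$.
\end{enumerate}
\end{theorem}

These two theorems suggest that there should be an inequality of Simons' classical form, free of $\Theta$ and with the constant $\frac{25}8$. We show that there is.

\vskip2mm
\noindent{\bf Main Theorem.} {\it Every compact Lagrangian submanifold $M^3$ of the nearly K\"ahler $\mathbb S^6(1)$ satisfies
\begin{equation}\label{eq:main}
\int_{M^3}\|h\|^2\big(\|h\|^2-\tfrac{25}8\big)dM\ge0.
\end{equation}
Equality holds exactly when $M^3$ is totally geodesic or congruent to $\mathcal B$.}
\vskip2mm

\begin{remark}
Theorem \ref{thm:HSY}(1) is an immediate consequence. Moreover $\Theta^2\le\frac25\|h\|^2$ at every point, because $\frac32\Theta^2\le\|h(u,\cdot)\|^2\le\frac35\|h\|^2$ for a maximizing $u$ (see \eqref{eq:LL}). Hence
$$
\|h\|^2-\tfrac54-\tfrac32\Theta^2\ge\tfrac25\big(\|h\|^2-\tfrac{25}8\big),\qquad
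\|h\|^2-\tfrac{75}{56}-\tfrac{10}7\Theta^2\ge\tfrac37\big(\|h\|^2-\tfrac{25}8\big),
$$
so \eqref{eq:main} also implies Theorem \ref{thm:HYY} and its refinement in \cite{LSY1}.
\end{remark}

The same method improves Theorem \ref{thm:HSY}(2) and reaches the fourth example.

\begin{theorem}\label{thm:ric}
Let $M^3$ be a compact Lagrangian submanifold of $\mathbb S^6(1)$ on which
\begin{equation}\label{eq:pinch}
\Ric\ge\max\big\{0,\ \tfrac\tau3-\tfrac56,\ \tfrac12-\tau\big\}.
\end{equation}
Then $M^3$ is totally geodesic, is congruent to $\mathcal B$, covers a submanifold congruent to $\mathcal V$, or has constant curvature $\frac1{16}$.
\end{theorem}

The three terms in \eqref{eq:pinch} are attained by $\mathcal V$, by $\mathcal B$ and by the example of curvature $\frac1{16}$, respectively. Where $\frac12\le\tau\le\frac52$, the condition is just $\Ric\ge0$. It follows from $\Ric\ge\frac18$ by Remark \ref{rem:weaker}. It also gives the optimal gap for $\Theta$.

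\begin{corollary}\label{cor:theta}
A compact Lagrangian submanifold of $\mathbb S^6(1)$ with $\Theta\le1$ is totally geodesic, or has $\Theta\equiv1$ and covers a submanifold congruent to $\mathcal V$.
\end{corollary}

Finally, a compactness argument and a rigidity theorem of Ding and Zhang \cite{DZ} show that the conclusion of Theorem \ref{thm:HSY}(1) persists beyond $\frac{25}8$.

\begin{theorem}\label{thm:gap}
There is a constant $\epsilon_0>0$ such that every compact Lagrangian submanifold of $\mathbb S^6(1)$ with $\|h\|^2<\frac{25}8+\epsilon_0$ is totally geodesic or congruent to $\mathcal B$.
\end{theorem}

\begin{remark}
The constant $\epsilon_0$ is not effective, and $\mathcal V$ shows that $\frac{25}8+\epsilon_0\le4$. It is natural to ask whether $\|h\|^2\le4$ forces $M^3$ to be one of the first three examples. We prove this only under the additional condition \eqref{eq:pinch}.
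\end{remark}

\begin{remark}
The idea of supplementing Simons' formula by a second integral identity, built from the Ricci tensor, is due to Hu, Sun and Yin \cite{HSY}; see also \cite{LSY2}. Their integrands have degree six in $h$. We use a different divergence formula, Lemma \ref{lem:div}, which contains two free weight functions. Singular weights lower the degree and give \eqref{eq:main}. Polynomial weights give an inequality that is exact on all four examples. Lemmas \ref{lem:sym} and \ref{lem:Z} are essentially \cite[Lemma 2.1 and (3.11)]{HSY}, and we include short proofs.
\end{remark}

\section{The nearly K\"ahler $\mathbb S^6(1)$ and its Lagrangian submanifolds}\label{sect:2}

The cross product of $\mathbb R^7$ defines $J_xU=x\times U$. Put $G(X,Y)=(\bar\nabla_XJ)Y$, where $\bar\nabla$ is the Levi-Civita connection of the sphere. We use the following facts about a Lagrangian submanifold $M^3$; see \cite{E} and \cite[Section 2]{HYY}. It can be oriented so that $G(e_i,e_j)=\ep_{ijk}Je_k$ in every positive orthonormal frame. Here $\ep_{ijk}$ is the permutation symbol, and repeated indices are summed. The cubic form $h_{ijk}=g(h(e_i,e_j),Je_k)$, also denoted by $h$, is symmetric and trace-free. For tangent fields,
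\begin{equation}\label{eq:JY}
\bar\nabla_XJY=J\nabla_XY+G(X,Y)+Jh(X,Y).
\end{equation}

Let $\cH_n$ be the space of trace-free symmetric $n$-tensors on $\mathbb R^3$. Define $L_ie_j=\ep_{ijk}e_k$, and let $L_i$ act on tensors as a derivation. Thus
$$
(L_lh)_{abc}=\ep_{alm}h_{mbc}+\ep_{blm}h_{amc}+\ep_{clm}h_{abm}.
$$
The $L_i$ are skew-symmetric, and $[L_i,L_j]=\ep_{ijk}L_k$. Put
$$
s=\|h\|^2,\qquad B_{ij}=h_{iab}h_{jab}.
$$
The Gauss equation gives $\Ric=2g-B$. Since the dimension is three,
\begin{equation}\label{eq:gauss}
R(e_i,e_j)=-\ep_{ijk}K_{kl}L_l,\qquad K=\tfrac\tau2g-\Ric=\big(1-\tfrac s2\big)g+B.
\end{equation}

We work with the connection $D_i=\nabla_i+\frac14L_i$. It preserves $g$ and $\ep$, and it gives the usual divergence of vector fields. Put
$$
T_{lijk}=(D_lh)_{ijk},\qquad T_l=D_lh\in\cH_3.
$$

\begin{lemma}\label{lem:sym}
The tensor $T$ belongs to $\cH_4$, and
\begin{equation}\label{eq:ricci}
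\ep_{ijk}D_iT_j=-\big(K_{kl}-\tfrac1{16}\delta_{kl}\big)L_lh-\tfrac12T_k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:JY}, the Codazzi equation says that $\nabla_lh_{ijk}+\ep_{klm}h_{ijm}$ is symmetric in $l,i$. Contraction with $\ep_{pli}$ gives $\ep_{pli}\nabla_lh_{ijk}=h_{pjk}$. On the other hand $\ep_{pli}(L_lh)_{ijk}=-4h_{pjk}$. So $T$ is symmetric in its first two indices, and hence $T\in\cH_4$.

The connection $D$ has torsion $\frac12\ep_{ijk}e_k$ and curvature $R(e_i,e_j)+\frac1{16}\ep_{ijk}L_k$. Formula \eqref{eq:ricci} is its Ricci identity applied to $h$.
\end{proof}

For any pair $(h,T)\in\cH_3\times\cH_4$ we write
$$
v_j=\langle T_j,h\rangle,\qquad W_{jl}=\langle T_j,L_lh\rangle,\qquad N_{jl}=\langle T_j,T_l\rangle.
$$
On $M^3$ we have $2v=\nabla s$.

\begin{lemma}\label{lem:contr}
The following identities hold:
\begin{gather}
\langle L_kh,L_lh\rangle=9s\delta_{kl}-15B_{kl},\label{eq:LL}\\
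\ep_{ijk}\langle T_j,L_lT_i\rangle=6N_{kl}-3|T|^2\delta_{kl},\label{eq:TLT}\\
\tr W=0,\qquad \ep_{ijk}W_{jk}=-3v_i,\qquad \ep_{ijk}D_iB_{kl}=\tfrac13W_{lj}.\label{eq:W}
\end{gather}
In particular $|W|^2-\tr(W^2)=9|v|^2$, and so $|W|^2\ge\frac92|v|^2$.
\end{lemma}

\begin{proof}
Expand each product of two permutation symbols as a determinant of Kronecker symbols, and discard the traces of $h$ and $T$. This gives
\begin{gather*}
\langle L_kh,L_lh\rangle=3\ep_{akm}\ep_{aln}B_{mn}+6\ep_{akm}\ep_{bln}h_{mbc}h_{anc}
=3(s\delta_{kl}-B_{kl})+6(s\delta_{kl}-2B_{kl}),\\
\ep_{ijk}\langle T_j,L_lT_i\rangle=3\ep_{kij}\ep_{lma}T_{jabc}T_{imbc}=3(2N_{kl}-|T|^2\delta_{kl}).
\end{gather*}
The tensor $P_{jam}=T_{jabc}h_{mbc}$ is symmetric and trace-free in $j,a$, and $P_{jaa}=v_j$. We have $W_{jl}=3\ep_{alm}P_{jam}$ and $D_iB_{kl}=P_{ikl}+P_{ilk}$. These formulas give \eqref{eq:W}.
\end{proof}

\section{The Berger sphere and the Hopf lift of the conic}\label{sect:3}

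Where $s>0$, let $b_1,b_2,b_3$ be the eigenvalues of $B/s$. The three examples that are not totally geodesic have the following data. The cubic form is given up to a factor and a rotation.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&h(u,u,u)&(b_1,b_2,b_3)&s&\Ric&\Theta\\ \hline
\mathcal B&2u_1^3-3u_1(u_2^2+u_3^2)&(\frac35,\frac15,\frac15)&\frac{25}8&\frac18,\frac{11}8,\frac{11}8&\frac{\sqrt5}2\\
\mathcal V&u_1^3-3u_1u_2^2&(\frac12,\frac12,0)&4&0,0,2&1\\
\text{curvature }\frac1{16}&u_1u_2u_3&(\frac13,\frac13,\frac13)&\frac{45}8&\frac18,\frac18,\frac18&\frac{\sqrt5}2
\end{array}
$$
We call cubics of these three shapes \emph{zonal}, \emph{planar} and \emph{tetrahedral}.

The Berger sphere $\mathcal B$ is the embedded $3$-sphere constructed in \cite{DVV}; see \cite[(3.1)]{HYY} for a parametrization. It is the link of the Lawson--Osserman cone (cf. \cite{Lo}).

Since $T(u,u,u,u)=g((\nabla h)(u,u,u),Ju)$, the condition $T=0$ is the $J$-parallel condition of Djori\'c and Vrancken. Their classification reads as follows in the compact case.

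\begin{lemma}[\cite{DjV,DVV}; cf. {\cite[Lemma 4.6]{HYY}}]\label{lem:par}
A compact Lagrangian submanifold with $T=0$ is totally geodesic, is congruent to $\mathcal B$, or has constant curvature $\frac1{16}$.
\end{lemma}

To describe $\mathcal V$, fix a unit vector $a\in\mathbb R^7$. The map $z\mapsto a\times z$ turns $a^\perp$ into $\mathbb C^3$, and the stabilizer of $a$ in $G_2$ is $SU(3)$. Hopf lifts to $\mathbb S^5\subset a^\perp$ of holomorphic curves in $\mathbb CP^2(4)$ are Lagrangian \cite{DiV}. The lift of the conic is
$$
\mathcal V=\{z\in\mathbb S^5\subset\mathbb C^3:z_1^2+z_2^2+z_3^2=0\}.
$$
It is one of the equivariant examples studied in \cite{M,CDVV}. We shall recognize it by the next lemma.

\begin{lemma}\label{lem:conic}
Let $M^3$ be a compact Lagrangian submanifold with $s\equiv4$ and with $h$ planar at every point. Suppose that, in local frames with $h(e_3,\cdot)=0$,
\begin{equation}\label{eq:Tconic}
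T_1=-\tfrac34L_1h,\qquad T_2=-\tfrac34L_2h,\qquad T_3=\tfrac14L_3h.
\end{equation}
Then $M^3$ covers a submanifold congruent to $\mathcal V$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:Tconic} means that $(\nabla_k+L_k)h=0$ for $k=1,2$ and that $\nabla_3h=0$. The unit field $e_3$ spans the kernel of $h$, and $L_3e_3=0$. Hence $\nabla_ke_3+L_ke_3=0$ for all $k$.

By \eqref{eq:JY}, $a=Je_3$ is a constant vector of $\mathbb R^7$. So the position vector $x$ lies in $a^\perp$, and $e_3=a\times x$ is the Hopf field. Differentiating, $a\times e_k=\nabla_ke_3=L_3e_k$ for $k=1,2$, so the span of $e_1,e_2$ is a complex line. Thus $M^3$ is locally the Hopf lift of a holomorphic curve.

By \eqref{eq:gauss}, the plane $e_3^\perp$ has curvature $-1$. By O'Neill's formula the curve has curvature $2$. Calabi's rigidity theorem \cite{C} shows that it is part of the conic, up to $SU(3)$. Analyticity and compactness finish the proof.
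\end{proof}

\section{Lemmas and proof of the Main Theorem}\label{sect:4}

We start with the algebra of a nonzero cubic $h\in\cH_3$. Put
$$
t=\max_ib_i-\tfrac13,\qquad \xi=\sum_i\big(b_i-\tfrac13\big)^2,\qquad
\psi=\tfrac2{15}\xi-\sum_i\big(b_i-\tfrac13\big)^3.
$$
The numbers $b_i-\frac13$ have sum zero, so
\begin{equation}\label{eq:psi}
\psi=\big(\tfrac2{15}+\tfrac32t\big)\xi-3t^3.
\end{equation}
The pair $(\xi,\psi)$ equals $(\frac8{75},0)$, $(\frac16,\frac1{20})$ and $(0,0)$ for zonal, planar and tetrahedral cubics, respectively.

\begin{lemma}\label{lem:alg}
We have $0\le t\le\frac4{15}$ and
\begin{equation}\label{eq:region}
\tfrac32t^2\le\xi\le\xi_+(t):=\begin{cases}6t^2,&t\le\frac16,\\2t-6t^2,&t\ge\frac16.\end{cases}
\end{equation}
Furthermore,
\begin{equation}\label{eq:chord}
0\le\psi\le\tfrac1{20},\qquad \xi-\tfrac8{75}\le\tfrac65\psi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:LL}, $b_i\le\frac35$. The bounds $\frac32t^2\le\xi\le6t^2$ hold for any three numbers with sum zero and maximum $t$.

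In an orthonormal frame, write $p=h_{122}$, $q=h_{133}$, $m=h_{222}$, $r=h_{233}$, $m'=h_{333}$, $r'=h_{223}$ and $z=h_{123}$. Then
\begin{equation}\label{eq:Bii}
\begin{aligned}
\tfrac12B_{11}&=p^2+pq+q^2+(m+r)^2+(m'+r')^2+z^2,\\
\tfrac12B_{22}&=p^2+(m^2+mr+r^2)+r'^2+z^2,\\
\tfrac12B_{33}&=q^2+r^2+(m'^2+m'r'+r'^2)+z^2.
\end{aligned}
\end{equation}
Since $mr\le|r|(m^2+mr+r^2)^{1/2}$, and likewise for $m'r'$, the Cauchy--Schwarz inequality gives
$$
B_{11}-B_{22}-B_{33}\le2(pq+mr+m'r')\le\sqrt{B_{22}B_{33}}.
$$
If $b_1=t+\frac13\ge\frac12$, it follows that $b_2b_3\ge(2b_1-1)^2$. Therefore
$$
\xi=b_1^2+(1-b_1)^2-2b_2b_3-\tfrac13\le2t-6t^2,
$$
which proves \eqref{eq:region}.

By \eqref{eq:psi} and \eqref{eq:region}, $\psi\ge\frac1{20}t^2(4-15t)\ge0$. Also $\xi\le\frac16$, so $\psi\le\frac2{15}\xi+\xi^{3/2}/\sqrt6\le\frac1{20}$. Finally,
$$
\tfrac65\psi-\xi+\tfrac8{75}=\tfrac8{75}-\tfrac{18}5t^3-\big(\tfrac{21}{25}-\tfrac95t\big)\xi
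$$
decreases in $\xi$. At $\xi=\xi_+(t)$ it equals $\frac2{75}(1-6t)(4+24t-45t^2)$ if $t\le\frac16$, and $\frac2{75}(1-6t)^2(4-15t)$ if $t\ge\frac16$. Both expressions are nonnegative.
\end{proof}

Let $Z$ be the orthogonal projection onto $\cH_4$ of the $4$-tensor $B_{kl}(L_lh)_{abc}$. Then $\langle B,W\rangle=\langle T,Z\rangle$.

\begin{lemma}\label{lem:Z}
We have $|Z|^2=\frac{45}4s^3\psi$. If $h$ is planar with $h(e_3,\cdot)=0$, then
\begin{equation}\label{eq:Zplanar}
(Z_1,Z_2,Z_3)=\tfrac s8\,(3L_1h,\ 3L_2h,\ -L_3h).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tr W=0$ for every $T\in\cH_4$, the tensor $(L_kh)_{abc}$ is orthogonal to $\cH_4$. For zonal and tetrahedral cubics, $B_{kl}L_lh$ is a multiple of $L_kh$, so $Z=0$.

For planar cubics, the right side of \eqref{eq:Zplanar} is $B_{kl}L_lh-\frac s8L_kh$. It lies in $\cH_4$, because $\ep_{pli}(L_lh)_{ijk}=-4h_{pjk}$ and $\ep_{p3i}(L_3h)_{ijk}=-3h_{pjk}$. This proves \eqref{eq:Zplanar}, and then \eqref{eq:LL} gives $|Z|^2=\frac9{16}s^3$.

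The $SO(3)$-invariant polynomials on $\cH_3$ are the invariants of the binary sextic, whose classical generators have degrees $2,4,6,10,15$. Those of degree six therefore form a three-dimensional space. The three shapes show that $s^3,s^3\xi,s^3\psi$ is a basis of this space, and that $|Z|^2=\frac{45}4s^3\psi$.
\end{proof}

The following divergence formula underlies all our results.

\begin{lemma}\label{lem:div}
Let $\alpha,\beta$ be smooth functions on $(0,\infty)$. On $M_+=\{s>0\}$ put
$$
A=\alpha(s)g+\beta(s)B,\qquad X_i=\ep_{ijk}A_{kl}W_{jl}.
$$
Then
\begin{equation}\label{eq:div}
\begin{aligned}
-\dv X={}&3(\alpha+\beta s)|T|^2-6\beta\langle B,N\rangle-\tfrac\beta3\tr(W^2)+6\alpha'|v|^2\\
&-2\beta'\ep_{ijk}v_iB_{kl}W_{jl}+\tfrac\beta2\langle T,Z\rangle+\alpha s\Phi_0+\beta s^2\Phi_1,
\end{aligned}
\end{equation}
where
$$
\Phi_0=\tfrac{45}4-s(2+15\xi),\qquad
\Phi_1=\tfrac{15}{16}(4-15\xi)-s\big(\tfrac23+\tfrac12\xi-15\psi\big).
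$$
\end{lemma}

\begin{proof}
Differentiate $X_i=\ep_{ijk}A_{kl}\langle T_j,L_lh\rangle$ with $D$. By \eqref{eq:ricci}, \eqref{eq:LL} and \eqref{eq:TLT},
$$
\begin{aligned}
-\dv X={}&\tr\big((K-\tfrac1{16}g)(9sg-15B)A\big)+\tfrac12\langle A,W\rangle\\
&+3(\tr A)|T|^2-6\langle A,N\rangle-\ep_{ijk}(D_iA_{kl})W_{jl}.
\end{aligned}
$$
Insert $D_iA=2v_i(\alpha'g+\beta'B)+\beta D_iB$ and use \eqref{eq:W}. This gives all terms of \eqref{eq:div} that contain $T$. With $t_i=b_i-\frac13$, the first trace is
$$
s\sum_i\Big(\tfrac{15}{16}+s\big(t_i-\tfrac16\big)\Big)(4-15t_i)\Big(\alpha+\beta s\big(t_i+\tfrac13\big)\Big)=\alpha s\Phi_0+\beta s^2\Phi_1.\qedhere
$$
\end{proof}

For $\alpha=1$ and $\beta=0$ we recover Simons' formula,
\begin{equation}\label{eq:simons}
\tfrac12\Delta s=|T|^2+\tfrac{15}4s-\big(\tfrac23+5\xi\big)s^2.
\end{equation}
For the Main Theorem we shall take $\alpha=\frac25s^{-1/2}$ and $\beta=s^{-3/2}$. The terms of \eqref{eq:div} that are quadratic in $T$ then add up to $s^{-1/2}\mathcal Q$, where
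$$
\mathcal Q=\tfrac{21}5|T|^2-\frac6s\langle B,N\rangle-\frac1{3s}\tr(W^2)-\frac6{5s}|v|^2+\frac3{s^2}\ep_{ijk}v_iB_{kl}W_{jl}.
$$

\begin{lemma}\label{lem:Q}
For all $(h,T)\in\cH_3\times\cH_4$ with $h\ne0$,
$$
|v|^2\le\tfrac23s|T|^2\qquad\text{and}\qquad\mathcal Q\ge\tfrac15|T|^2.
$$
\end{lemma}

\begin{proof}
By homogeneity we may take $s=1$. The polynomial $\det(9sg-15B)$ is not identically zero, so by continuity we may assume that all $b_i<\frac35$. Work in a positive eigenframe of $B$, and put $w_i=3-5b_i$. Then $0<w_i\le3$ and $w_1+w_2+w_3=4$. In this proof there is no implicit summation.

By \eqref{eq:LL}, the cubics $h,L_1h,L_2h,L_3h$ are mutually orthogonal, and $|L_lh|^2=3w_l$. Bessel's inequality for $T_j$ gives
\begin{equation}\label{eq:bessel}
N_{jj}\ge v_j^2+\sum_l\frac{W_{jl}^2}{3w_l}.
\end{equation}
Summing over $j$, we get $|T|^2\ge|v|^2+\frac19|W|^2\ge\frac32|v|^2$.

In $\mathcal Q-\frac15|T|^2$, the coefficient of $N_{jj}$ is $4-6b_j=\frac25(1+3w_j)>0$, so we may insert \eqref{eq:bessel}. In the resulting lower bound, $W_{jj}^2$ has the coefficient $\frac{2(1+3w_j)}{15w_j}-\frac13>0$. The other terms split into three blocks $\mathcal Q_i$, one for each cyclic permutation $(i,j,k)$ of $(1,2,3)$.

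Write $y=W_{jk}$, $z=W_{kj}$, $u=w_j$ and $w=w_k$. By \eqref{eq:W}, $3v_i=z-y$. Hence
$$
\begin{aligned}
\mathcal Q_i={}&\tfrac2{45}(3w_i-2)(y-z)^2+\frac{2(1+3u)}{15w}y^2+\frac{2(1+3w)}{15u}z^2\\
&-\tfrac23yz-(y-z)(b_ky-b_jz).
\end{aligned}
$$
Collecting terms,
$$
\begin{gathered}
45\mathcal Q_i=c(u,w)y^2+c(w,u)z^2-(16-3u-3w)yz,\\
c(u,w)=3w-7-6u+\frac{6+18u}w.
\end{gathered}
$$
Now $16-3u-3w>0$ and $2yz\le\frac uwy^2+\frac wuz^2$. By symmetry it suffices to prove that
$$
w\,c(u,w)-\tfrac u2(16-3u-3w)=3w^2-7w+6+10u-\tfrac92uw+\tfrac32u^2
$$
is nonnegative. Since $10u\ge\frac{10}3uw$ and $\frac76uw\le\frac32u^2+\frac14w^2$, this expression is at least $\frac{11}4w^2-7w+6>0$.
\end{proof}

The chosen weights are singular at the zeros of $h$. The next lemma shows that this is harmless.

\begin{lemma}\label{lem:int}
If $M^3$ is compact, $\alpha=\frac25s^{-1/2}$ and $\beta=s^{-3/2}$, then $\dv X$ is integrable on $M_+$, and its integral is zero.
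\end{lemma}

\begin{proof}
Multiply \eqref{eq:simons} by $(s+\epsilon)^{-1/2}$ and integrate by parts. Using $|v|^2\le\frac23s|T|^2$ and $\xi\le\frac16$, we obtain
$$
\frac13\int_{M^3}\frac{|T|^2}{\sqrt{s+\epsilon}}
\le\int_{M^3}\Big(\frac{|T|^2}{\sqrt{s+\epsilon}}-\frac{|v|^2}{(s+\epsilon)^{3/2}}\Big)
\le\frac32\int_{M^3}s^{3/2}.
$$
So $s^{-1/2}|T|^2$ is integrable on $M_+$. By \eqref{eq:div}, so is $\dv X$.

Choose a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Since $|X|\le C|T|$ and $|\nabla s|\le2s^{1/2}|T|$,
$$
\Big|\int_{M_+}\chi(s/\epsilon)\dv X\Big|\le C'\int_{\{\epsilon\le s\le2\epsilon\}}s^{-1/2}|T|^2.
$$
The right side tends to zero with $\epsilon$.
\end{proof}

\vskip2mm
\noindent{\bf Proof of the Main Theorem.}
Take $\alpha,\beta$ as in Lemma \ref{lem:int}, and put $\sigma=\frac8{25}s$. By Lemmas \ref{lem:Z}, \ref{lem:div} and \ref{lem:Q}, on $M_+$ we have
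$$
\begin{aligned}
-\dv X&\ge s^{-1/2}\Big(\tfrac15|T|^2+\tfrac1{2s}\langle T,Z\rangle\Big)+s^{1/2}\big(\tfrac25\Phi_0+\Phi_1\big)\\
&=\tfrac15s^{-1/2}\Big|T+\tfrac5{4s}Z\Big|^2+s^{1/2}\big(\tfrac25\Phi_0+\Phi_1-\tfrac{225}{64}\psi\big).
\end{aligned}
$$
By \eqref{eq:chord},
$$
\begin{aligned}
\tfrac25\Phi_0+\Phi_1-\tfrac{225}{64}\psi
&=\tfrac{27}4(1-\sigma)-\big(\tfrac{225}{16}+\tfrac{13}2s\big)\big(\xi-\tfrac8{75}\big)+\big(15s-\tfrac{225}{64}\big)\psi\\
&\ge\tfrac{27}4(1-\sigma)+\tfrac{45}2\big(\sigma-\tfrac{29}{32}\big)\psi\\
&=\tfrac{27}4\sqrt\sigma(1-\sigma)+E,
\end{aligned}
$$
where
$$
E=\tfrac{27}4(1-\sigma)(1-\sqrt\sigma)+\tfrac{45}2\big(\sigma-\tfrac{29}{32}\big)\psi.
$$

We claim that $E\ge0$, with equality only if $\sigma=1$ and $\psi=0$. This is clear for $\sigma\ge\frac{29}{32}$. For $\sigma<\frac{29}{32}$, use $1-\sqrt\sigma\ge\frac12(1-\sigma)$ and $\psi\le\frac1{20}$ to get
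$$
E\ge\tfrac98\Big(3(1-\sigma)^2-(1-\sigma)+\tfrac3{32}\Big)>0.
$$

Integrating and applying Lemma \ref{lem:int}, we arrive at
\begin{equation}\label{eq:final}
\tfrac{27}4\big(\tfrac8{25}\big)^{3/2}\int_{M^3}s\big(s-\tfrac{25}8\big)
\ge\int_{M_+}\Big(\tfrac15s^{-1/2}\Big|T+\tfrac5{4s}Z\Big|^2+s^{1/2}E\Big)\ge0.
\end{equation}
This proves \eqref{eq:main}.

Suppose that equality holds and that $M_+$ is not empty. Then $s=\frac{25}8$ and $\psi=0$ on $M_+$, so $M_+=M^3$ by connectedness. Lemma \ref{lem:Z} gives $Z=0$, and \eqref{eq:final} gives $T=0$. By Lemma \ref{lem:par}, $M^3$ is congruent to $\mathcal B$. Conversely, the integrand of \eqref{eq:main} vanishes on both examples.\qed

\section{Proofs of the pinching theorems}\label{sect:5}

We now take $\alpha=s/3$ and $\beta=2$ in Lemma \ref{lem:div}. The field $X$ is then smooth on all of $M^3$. Since $\tr(W^2)=|W|^2-9|v|^2$, formula \eqref{eq:div} becomes
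\begin{equation}\label{eq:div2}
-\dv X=\mathcal R+\tfrac14s|T|^2+\langle T,Z\rangle+s^2\big(\tfrac13\Phi_0+2\Phi_1\big),
\end{equation}
where
$$
\mathcal R=\tfrac{27}4s|T|^2-12\langle B,N\rangle-\tfrac23|W|^2+8|v|^2.
$$

\begin{lemma}\label{lem:R}
We have $\mathcal R\ge0$ on $\cH_3\times\cH_4$.
\end{lemma}

\begin{proof}
For $j=3,5$, let $F_j(h,T)$ be a fixed positive multiple of the squared $L^2$ norm of the degree $j$ spherical harmonic component of $h(u,u,u)\,T(u,u,u,u)$, $u\in\mathbb S^2$. With the normalizations given below, we shall prove that
\begin{equation}\label{eq:sos}
140\mathcal R=\tfrac{55}4F_3+\tfrac{29}{56}F_5+\tfrac{1045}4|v|^2.
\end{equation}

Both sides are $SO(3)$-invariant, and quadratic in each of $h$ and $T$. The module $\mathrm{Sym}^2\cH_3=\cH_0\oplus\cH_2\oplus\cH_4\oplus\cH_6$ has no repeated summands, and the Legendre polynomials satisfy
$$
P_3^2=\tfrac17P_0+\tfrac4{21}P_2+\tfrac{18}{77}P_4+\tfrac{100}{231}P_6.
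$$
Hence the tensors $h\otimes h$ with $h$ zonal span $\mathrm{Sym}^2\cH_3$. So it suffices to check \eqref{eq:sos} for a zonal $h$ with axis $e_1$ and $s=1$. Both sides are then invariant under rotations about $e_1$. We may therefore assume that $T$ has a pure weight $m\in\{0,\dots,4\}$ for these rotations, and that $|T|=1$.

Decompose $T\in\mathbb R^3\otimes\cH_3$ according to the weight of the second factor. By the Clebsch--Gordan formula, the parts of weights $m-1$, $m$, $m+1$ have squared norms
$$
\frac{(3+m)(4+m)}{56},\qquad\frac{16-m^2}{28},\qquad\frac{(3-m)(4-m)}{56}.
$$
The middle number is $N_{11}$, so $\langle B,N\rangle=\frac15+\frac25N_{11}=\frac{30-m^2}{70}$. The part of weight $0$ has squared norm $|v|^2$. The parts of weight $\pm1$ have total squared norm $\frac16|W|^2$, because $L_1h=0$ and $|L_2h|^2=|L_3h|^2=6$.

The normalized spherical harmonics about $e_1$ satisfy
$$
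u_1Y_l^m=a_{l+1}Y_{l+1}^m+a_lY_{l-1}^m,\qquad a_l^2=\frac{l^2-m^2}{4l^2-1}.
$$
So the coefficients of $Y_3^m$ and $Y_5^m$ in $(5u_1^3-3u_1)Y_4^m$ are
$$
\begin{aligned}
a_4\big(5(a_3^2+a_4^2+a_5^2)-3\big)&=\tfrac3{11}a_4(3-m^2),\\
a_5\big(5(a_4^2+a_5^2+a_6^2)-3\big)&=\tfrac3{91}a_5(24-5m^2).
\end{aligned}
$$
We may thus normalize
$$
F_3=\tfrac1{12}(16-m^2)(3-m^2)^2,\qquad F_5=\tfrac1{24}(25-m^2)(24-5m^2)^2.
$$
The values are
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
m&0&1&2&3&4\\ \hline
|v|^2&4/7&5/14&0&0&0\\
|W|^2&18/7&45/14&45/14&0&0\\
F_3&12&5&1&21&0\\
F_5&600&361&14&294&1176\\
140\mathcal R&625&349&21&441&609
\end{array}
$$
and \eqref{eq:sos} holds in each column.
\end{proof}

Complete the square in \eqref{eq:div2}, use Lemmas \ref{lem:Z} and \ref{lem:R}, and integrate. At the zeros of $h$ every term of \eqref{eq:div2} vanishes. We obtain the following inequality.

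\begin{lemma}\label{lem:P}
Every compact Lagrangian submanifold of $\mathbb S^6(1)$ satisfies
$$
\int_{M_+}\Big(\tfrac s4\Big|T+\tfrac2sZ\Big|^2+s^2\mathcal P\Big)\le0,
$$
where
$$
\mathcal P=\tfrac{45}8(2-5\xi-2\psi)-s(2+6\xi-30\psi).
$$
\end{lemma}

\vskip2mm
\noindent{\bf Proof of Theorem \ref{thm:ric}.}
The smallest Ricci eigenvalue is $2-s(t+\frac13)$. So on $M_+$ condition \eqref{eq:pinch} says that
\begin{equation}\label{eq:sstar}
s\le s_*(t):=\min\Big\{\frac{45}{2(4+3t)},\ \frac6{1+3t},\ \frac5{6t}\Big\}.
\end{equation}
The three entries realize the minimum on $[0,\frac1{33}]$, $[\frac1{33},\frac5{21}]$ and $[\frac5{21},\frac4{15}]$, respectively.

Since $\psi\le\frac1{20}$, $\mathcal P$ is strictly decreasing in $s$. Set $s=s_*(t)$, and eliminate $\psi$ by \eqref{eq:psi}:
$$
\mathcal P=\tfrac{45}8\Big(2+6t^3-\big(\tfrac{79}{15}+3t\big)\xi\Big)-s_*\big(2+90t^3+(2-45t)\xi\big).
$$
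The coefficient of $\xi$ is $s_*(45t-2)-\frac{237}8-\frac{135}8t$. It is negative for $t\le\frac2{45}$. For larger $t$ it is at most $\frac{63}8-\frac5{3t}-\frac{135}8t$, which is negative by the arithmetic--geometric mean inequality. By \eqref{eq:region}, $\mathcal P$ is therefore at least its value $\mathcal P_*(t)$ at $s=s_*(t)$, $\xi=\xi_+(t)$. Substitution gives
$$
\mathcal P_*(t)=\begin{cases}
\dfrac{9t\,(15-436t+1443t^2-90t^3)}{4(4+3t)},&0\le t\le\frac1{33},\\[3mm]
\dfrac{3(1-6t)(-1+39t-99t^2+45t^3)}{4(1+3t)},&\frac1{33}\le t\le\frac16,\\[3mm]
\dfrac{3(6t-1)(1+72t-339t^2+90t^3)}{4(1+3t)},&\frac16\le t\le\frac5{21},\\[3mm]
\dfrac{(4-15t)(-5+5t+96t^2-108t^3)}{12t},&\frac5{21}\le t\le\frac4{15}.
\end{cases}
$$
Each cubic factor is positive on its interval:
\begin{itemize}
\item the first is at least $15-\frac{436}{33}$;
\item the second is increasing, and exceeds $\frac1{11}$ at $t=\frac1{33}$;
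\item the third is decreasing, and equals $\frac{48}{343}$ at $t=\frac5{21}$;
\item the fourth is increasing, and equals $\frac{60}{343}$ at $t=\frac5{21}$.
\end{itemize}
Hence $\mathcal P\ge0$. Equality requires $t\in\{0,\frac16,\frac4{15}\}$, $\xi=\xi_+(t)$ and $s=s_*(t)$. That is, $(s,\xi,\psi)$ must be one of
$$
\big(\tfrac{45}8,0,0\big),\qquad\big(4,\tfrac16,\tfrac1{20}\big),\qquad\big(\tfrac{25}8,\tfrac8{75},0\big).
$$

By Lemma \ref{lem:P}, $\mathcal P=0$ and $T=-2Z/s$ on $M_+$. So $s$ takes finitely many values and is constant. If $s=0$, then $M^3$ is totally geodesic. If $s=\frac{25}8$ or $s=\frac{45}8$, then $Z=0$, hence $T=0$, and Lemma \ref{lem:par} applies. If $s=4$, then $B/s$ has eigenvalues $\frac12,\frac12,0$, so $h$ is planar. Then \eqref{eq:Zplanar} gives \eqref{eq:Tconic}, and Lemma \ref{lem:conic} applies.\qed

\begin{remark}\label{rem:weaker}
Suppose that $\Ric\ge\frac18$. Then $\tau\ge\frac38$, so $\frac12-\tau\le\frac18$. If $\tau\le\frac{23}8$, then also $\frac\tau3-\frac56\le\frac18$. If $\tau>\frac{23}8$, then $B-\frac s3g\le\frac4{15}s\,g<\frac56g$, which means $\Ric>\frac\tau3-\frac56$. Thus \eqref{eq:pinch} holds, and Theorem \ref{thm:ric} contains Theorem \ref{thm:HSY}(2).
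\end{remark}

\vskip2mm
\noindent{\bf Proof of Corollary \ref{cor:theta}.}
By Banach's classical theorem on symmetric multilinear forms, $|h(u_1,u_2,u_3)|\le\Theta\le1$ for all unit vectors. We verify \eqref{eq:pinch} in the equivalent form
$$
B(e,e)\le2,\qquad B(e,e)-\tfrac s3\le\tfrac56,\qquad B(e,e)+s\le\tfrac{15}2\qquad(|e|=1).
$$

The trace-free matrix $h(e,\cdot,\cdot)$ has its eigenvalues in $[-\Theta,\Theta]$. Hence $B(e,e)\le2\Theta^2\le2$.

Next take $e_1=e$ in \eqref{eq:Bii}. Since $m^2+3r^2\ge\frac34(m+r)^2$, and likewise for $m',r'$,
$$
3B_{11}-s\le2h_{111}^2+\tfrac94(h_{112}^2+h_{113}^2)\le\tfrac94\Theta^2.
$$
This gives the second inequality.

For the third, use Ejiri's frame. In it $h_{111}=\Theta=\lambda_1+\lambda_2$, $h_{122}=-\lambda_1$, $h_{133}=-\lambda_2$ and $h_{112}=h_{113}=h_{123}=0$, with $\lambda_1\ge\lambda_2$. As $\lambda_1\le\Theta$, we have $0\le\lambda_2\le\frac12\Theta$. Put $\mu^2=h_{222}^2+h_{223}^2$. Then $2(\lambda_1^2+\mu^2)=B_{22}\le2\Theta^2$, and so
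$$
s=4(\lambda_1^2+\mu^2)+2\lambda_2(\Theta+\lambda_2)\le\tfrac{11}2\Theta^2.
$$
Together with $B(e,e)\le2$, this gives the third inequality.

Theorem \ref{thm:ric} now applies, and the two examples with $\Theta=\frac{\sqrt5}2$ are excluded.\qed

\vskip2mm
\noindent{\bf Proof of Theorem \ref{thm:gap}.}
We use \cite[Theorem 1.3]{DZ}: an embedded minimal submanifold of $\mathbb S^6(1)$ that is sufficiently $C^3$-close to the link of the Lawson--Osserman cone coincides with that link up to an isometry of the sphere. The corresponding infinitesimal rigidity among Lagrangian submanifolds is due to Lotay \cite{Lo}.

Suppose that the theorem fails. By the Main Theorem there are compact Lagrangian immersions $x_n:M_n\to\mathbb S^6(1)$ with
$$
\tfrac{25}8<\max s_n\le\tfrac{25}8+\tfrac1n.
$$
For large $n$ we have $\Ric\ge2-\frac35s_n\ge\frac1{16}$, so the diameters and volumes are bounded. The immersions are minimal and have bounded second fundamental forms. Elliptic estimates then bound all derivatives of these forms.

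By the compactness theorem for immersions \cite{Br}, a subsequence converges smoothly, after reparametrization, to a compact Lagrangian immersion with $\max s=\frac{25}8$. By the Main Theorem the limit is the embedded sphere $\mathcal B$, up to congruence. For large $n$, $x_n$ is therefore an embedding that is $C^3$-close to it. The theorem of Ding and Zhang gives $s_n\equiv\frac{25}8$, a contradiction.\qed

\end{document}
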